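\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[proposition]{Remarks}

\DeclareMathOperator{\Fix}{Fix}
\newcommand{\SG}{\mathcal{S}(G)}
\newcommand{\RG}{\mathrm{R}_{\mathrm{a}}(G)}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Amenable Invariant Random Subgroups via Finite Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader, Duchesne and L\'ecureux proved that a relatively amenable invariant random subgroup of a locally compact second countable group is almost surely contained in the amenable radical. We give a short proof of their theorem, in which a convex combination of finitely many fixed points replaces the barycenter of a random convex set.
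\end{abstract}
\maketitle

\section{Introduction}

\subsection{Invariant random subgroups}
Throughout, $G$ is a locally compact second countable group and $\SG$ is the set of its closed subgroups. For an open set $U\subseteq G$, put
\[\OO(U)=\{H\in\SG;\ H\cap U\neq\emptyset\}.\]
These sets, together with the sets $\{H;\ H\cap L=\emptyset\}$ for $L\subseteq G$ compact, generate the Chabauty topology on $\SG$.

\begin{definition}
A conjugation-invariant Borel probability measure $\mu$ on $\SG$ is called an \emph{invariant random subgroup} (IRS) of $G$.
\end{definition}

The term is due to Ab\'ert, Glasner and Vir\'ag \cite{AGV}. All we need to know about an IRS $\mu$ is that the sets $\OO(U)$ are measurable and that $\mu(\OO(t^{-1}Ut))=\mu(\OO(U))$ for every $t\in G$.

\subsection{Amenability}
We keep the conventions of \cite[\S4]{BDL}. Let $E$ be a separable real Banach space with a continuous linear isometric action of $G$, and let $G$ act on $E^*$ so that $\langle gb,gx\rangle=\langle b,x\rangle$ for $b\in E$ and $x\in E^*$. A non-empty, convex, weak*-compact, $G$-invariant subset of the unit ball of such a dual $E^*$ is a \emph{convex compact $G$-space}. It is \emph{minimal} if it contains no smaller one. By compactness and Zorn's lemma, every convex compact $G$-space contains a minimal one.

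The group $G$ is \emph{amenable} when it fixes a point in each convex compact $G$-space \cite[\S4.1]{Zimmer}. The \emph{amenable radical} $\RG$ is the largest amenable closed normal subgroup of $G$. The following notion comes from Caprace and Monod \cite{CM}.\footnote{In \cite{CM} one tests all compact convex sets in locally convex spaces. That condition implies ours, so Theorem \ref{main} holds with either definition.}

\begin{definition}
A closed subgroup of $G$ is \emph{relatively amenable} if it fixes a point in each convex compact $G$-space. An IRS is \emph{(relatively) amenable} if almost every subgroup is (relatively) amenable.
\end{definition}

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Bader--Duchesne--L\'ecureux {\cite[Theorem 1.4]{BDL}}]\label{main}
If $\mu$ is a relatively amenable IRS of $G$, then $H\leq\RG$ for $\mu$-almost every $H$.
\end{theorem}

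Amenable subgroups are relatively amenable, so the theorem settles a question from \cite{AGV}.

\begin{corollary}[{\cite[Corollary 1.5]{BDL}}]
If $\mu$ is an amenable IRS of $G$, then $H\leq\RG$ for $\mu$-almost every $H$.
\end{corollary}

The proof in \cite{BDL} starts from a minimal convex compact $G$-space $C$. It makes the set of closed convex subsets of $C$ into a compact metrizable convex space, shows that $H\mapsto\Fix(H)$ is a Borel map into that space, and takes the barycenter of the image of $\mu$. The barycenter is $C$ by minimality, and $C$ is an extreme point, so $\Fix(H)=C$ almost surely. This mechanism has been reused in \cite{AHO} and, recently, in \cite{AK}. It can be shortened by working directly with support functions. One must then still prove that $H\mapsto\max_{\Fix(H)}b$ is measurable for $b\in E$, integrate these functions, and recover a convex set from the integrals by the Hahn--Banach theorem.

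For discrete groups there is a second proof. Tucker-Drob showed that an amenable IRS defines a trace on the reduced $C^*$-algebra \cite[Theorem 5.14]{TD}, and Breuillard, Kalantar, Kennedy and Ozawa used the Furstenberg boundary to show that such traces vanish off the amenable radical \cite[Theorem 4.1]{BKKO}. Kennedy and Raum extended the latter result to locally compact groups \cite{KR}. However, the function $g\mapsto\mu(\{H;\ g\in H\})$, which defines the trace in the discrete case, need not be continuous in general.

The proof below treats one element $g\in G$ at a time and tests it against a single linear functional. This yields a family of linear inequalities on $C$, and by compactness it suffices to solve finitely many of them at once. A finite convex combination of fixed points does so. Thus we need no space of convex sets, no measurability of fixed point sets, no integral over $\SG$, no extreme points and no boundary theory.

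Several ideas are borrowed. The plan of averaging fixed points and then invoking minimality is that of \cite{BDL}. Viewing the amenable radical as a common kernel goes back to Furman \cite[Proposition 7]{Furman}. Arguing element by element is also a feature of \cite{BKKO,Haagerup,KR}. Weighting the pieces of a finite partition by their measures is the device behind the easy half of Kelley's criterion for the existence of measures on Boolean algebras \cite{Kelley}. What appears to be new is the reduction to finite averages in Proposition \ref{key}.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{averages} contains the averaging argument, and Section \ref{amenirs} deduces Theorem \ref{main}. Like \cite{BDL}, we use the known fact that a relatively amenable \emph{normal} subgroup is amenable. It does not involve random subgroups, and we prove it in Appendix \ref{appendix} to keep the paper self-contained.

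\section{Finite averages of fixed points}\label{averages}

\begin{proposition}\label{key}
Let $\mu$ be a relatively amenable IRS of $G$ and let $C$ be a minimal convex compact $G$-space. If $g\in G$ acts non-trivially on $C$, then $g$ has an open neighbourhood $U$ with $\mu(\OO(U))=0$.
\end{proposition}

\begin{proof}
Write $C\subseteq E^*$. Since $g$ moves a point of $C$, there is $b\in E$ such that $\varphi(x)=\langle gb-b,x\rangle$ is not identically zero on $C$. Multiplying $b$ by a real number, we may assume that $\max_C\varphi=2$. Put
\[U=\{u\in G;\ \|gb-ub\|<1\}\qquad\text{and}\qquad p=\mu(\OO(U)).\]
The set $U$ is an open neighbourhood of $g$. If $y\in C$ is fixed by some $u\in U$, then $\langle b,y\rangle=\langle ub,y\rangle$, so $\varphi(y)=\langle gb-ub,y\rangle\leq1$. Applying this to $y=tx$, for $t\in G$ and $x\in C$, we get
\begin{equation}\label{small}
\varphi(tx)\leq 1\quad\text{whenever $x$ is fixed by some }H\in\OO(t^{-1}Ut).
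\end{equation}

Consider the closed convex $G$-invariant set
\[D=\{x\in C;\ \varphi(tx)\leq 2-p\ \text{ for all }t\in G\}.\]
If $D$ is non-empty, then $D=C$ by minimality, hence $2=\max_C\varphi\leq2-p$ and $p=0$, as desired. By compactness, it therefore suffices to find, for each finite set $F\subseteq G$, a point $x\in C$ with $\varphi(tx)\leq2-p$ for all $t\in F$.

The sets $\OO(t^{-1}Ut)$, for $t\in F$, generate a finite Borel partition of $\SG$. Let $P_1,\dots,P_m$ be its pieces of positive measure. Each $P_i$ contains a relatively amenable subgroup, and this subgroup fixes some $x_i\in C$. Set
\[x=\sum_{i=1}^m\mu(P_i)\,x_i\in C.\]
Let $t\in F$. Since $\mu$ is invariant, the pieces $P_i$ contained in $\OO(t^{-1}Ut)$ have total measure $p$. For these pieces $\varphi(tx_i)\leq1$ by \eqref{small}, and for the others $\varphi(tx_i)\leq2$. Thus
\[\varphi(tx)=\sum_{i=1}^m\mu(P_i)\,\varphi(tx_i)\leq p+2(1-p)=2-p.\qedhere\]
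\end{proof}

\section{Amenable IRSs}\label{amenirs}

The following lemma is a special case of \cite[Proposition 3]{CM}. A proof is given in Appendix \ref{appendix}.

\begin{lemma}\label{normal}
A relatively amenable closed normal subgroup of $G$ is amenable.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be the set of elements of $G$ that act trivially on every minimal convex compact $G$-space. As an intersection of kernels, $N$ is a closed normal subgroup. It is relatively amenable, because every convex compact $G$-space contains a minimal one. Hence $N\leq\RG$ by Lemma \ref{normal}.

By Proposition \ref{key}, each $g\in G\setminus N$ has an open neighbourhood $U$ with $\mu(\OO(U))=0$. As $G$ is second countable, countably many of these neighbourhoods cover $G\setminus N$. Almost every $H$ misses all of them, and is therefore contained in $N\leq\RG$.
\end{proof}

\begin{remarks}
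\begin{enumerate}
\item The hypothesis on $\mu$ was used only to find a relatively amenable subgroup in each Borel set of positive measure. So the proof does not require the set of amenable, or relatively amenable, subgroups to be Borel. Proposition \ref{key} also makes no use of local compactness or of countable additivity.
\item The neighbourhood $U$ in Proposition \ref{key} does not depend on $\mu$. If $\mu$ is not assumed invariant, the same proof works with $p=\inf_{t\in G}\mu(\OO(t^{-1}Ut))$. Thus every $g\notin\RG$ has an open neighbourhood $U$ such that
\[\inf_{t\in G}\mu(\OO(t^{-1}Ut))=0\]
for every Borel probability measure $\mu$ on $\SG$ concentrated on relatively amenable subgroups. For discrete groups, compare Haagerup's averaging criterion \cite[Theorem 4.3]{Haagerup}.
\end{enumerate}
\end{remarks}

\appendix
\section{Relatively amenable normal subgroups}\label{appendix}

We prove Lemma \ref{normal} by the standard method of inducing an affine action, for which see \cite[Chapter 4]{Zimmer}. Two classical facts are used. First, for a separable Banach space $E$, the dual of $L^1(G,E)$ is the space of essentially bounded weak*-measurable maps $G\to E^*$, modulo equality almost everywhere, with the essential supremum norm \cite[\S8.18]{Edwards}. Second, for a closed subgroup $N\leq G$, the projection $G\to G/N$ has a Borel section $\sigma$ \cite[Theorem 12.17]{Kechris}.

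\begin{proof}[Proof of Lemma \ref{normal}]
Let $N$ be a relatively amenable closed normal subgroup of $G$, and let $D\subseteq E^*$ be a convex compact $N$-space. We must find an $N$-fixed point in $D$.

Left translation is a continuous isometric action of $G$ on the separable Banach space $L^1(G,E)$, taken with respect to a left Haar measure. Let $C$ be the set of all $f\in L^1(G,E)^*$ with values almost everywhere in $D$ such that, for each $n\in N$,
\[f(sn)=n^{-1}f(s)\quad\text{for almost every }s\in G.\]
This is a convex $G$-invariant subset of the unit ball. It is non-empty, since for $y\in D$ it contains the map $s\mapsto (s^{-1}\sigma(sN))\,y$. To see that it is weak*-closed, write $f_b=\langle b,f(\cdot)\rangle\in L^\infty(G)$ for $b\in E$. Since $E$ is separable and $D$ is an intersection of weak*-closed half-spaces, $C$ is defined by the weak*-closed conditions
\[f_b\leq\max_{y\in D}\langle b,y\rangle\qquad\text{and}\qquad f_b(\,\cdot\,n)=f_{nb}\qquad(b\in E,\ n\in N).\]
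So $C$ is a convex compact $G$-space, and $N$ fixes some $f\in C$.

Represent $f$ by a Borel map $G\to D$. By Fubini's theorem, there is $s\in G$ such that
\[f(ns)=f(s)\quad\text{and}\quad f(sn)=n^{-1}f(s)\qquad\text{for Haar-almost every }n\in N.\]
The automorphism $n\mapsto sns^{-1}$ of $N$ preserves Haar null sets. Hence, for almost every $n\in N$,
\[n^{-1}f(s)=f(sn)=f\big((sns^{-1})s\big)=f(s).\]
The stabilizer of $f(s)\in D$ in $N$ is thus closed and conull, so it is all of $N$.
\end{proof}

\end{document}
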